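\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[bookmarks=false]{hyperref}
\hypersetup{colorlinks, linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{strg}[thm]{Strategy}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bL}{\mathbb{L}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Cluster Types That Embed in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a quiver sub-Grassmannian if it is a full subquiver of the unfrozen quiver of some seed of some Grassmannian. Fomin, Igusa, and Lee \cite{FIL} observed that not every quiver is of this kind. Two necessary conditions come from the literature: the existence of a cluster Donaldson-Thomas transformation and the existence of a rigid potential. We show that they are not sufficient, and we decide the question for several standard families. The double Bruhat cells of a simply laced simple Lie group are all sub-Grassmannian if and only if the group has type $A$. Every acyclic quiver is sub-Grassmannian. A connected quiver of finite mutation type is sub-Grassmannian if and only if it does not come from a closed surface and is not of type $E_6^{(1,1)}$, $X_6$, or $X_7$. The new obstruction is homological and rests on the curve potentials of Casals and Gao \cite{CG}.
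\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quiver $Q$ is said to \emph{embed} in a quiver $R$ if $Q$ is a full subquiver of a quiver mutation equivalent to $R$. For cluster algebras this means that the type of $Q$ is obtained from the type of $R$ by freezing part of a cluster. Fomin, Igusa, and Lee \cite{FIL} proved that every quiver embeds in the quiver of a plabic graph. They also showed that this fails for reduced plabic graphs, which are the ones that describe Scott's cluster structure on the Grassmannian \cite{Sco}.

This leaves the problem of determining which quivers do embed in Grassmannians. Any property of Grassmannian quivers that survives mutation and restriction gives a necessary condition. One such property is the existence of a reddening sequence, that is, of a cluster Donaldson-Thomas transformation \cite{Mul,FS}. Another is the existence of a rigid potential \cite{DWZ}.

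Neither condition separates the Lie types. The Donaldson-Thomas transformation of any double Bruhat cell is a cluster transformation by a theorem of Weng \cite{W}, and the quiver of any reduced word in a simply laced Weyl group carries a rigid potential \cite{BIRS}. Since every semisimple group is a subgroup of some $\mathrm{SL}_n$, it is natural to ask whether its cluster types likewise occur inside those of type $A$. We show that they do not. In the other direction, we show that Grassmannians contain all acyclic quivers and the quivers of all surfaces with boundary, of any genus.

\subsection{Main Result} Quivers have no loops, no oriented 2-cycles, and no frozen vertices unless we say otherwise. A quiver is \emph{sub-Grassmannian} if it embeds in the unfrozen quiver of a seed of $\Gr(k,n)$ for some $k$ and $n$.

Let $G$ be a simply laced simple Lie group. For Weyl group elements $u$ and $v$ we write $Q^{u,v}$ for the unfrozen quiver of the double Bruhat cell $G^{u,v}$ \cite{BFZ,FG}, which is defined up to mutation. In types $D$ and $E$ the Dynkin diagram has a unique subdiagram $J$ of type $D_4$, and we let $w_J$ be the longest element of the corresponding parabolic subgroup.

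For $p,q,r\geq 2$, the quiver $T_{p,q,r}$ consists of two arrows $\alpha\to\beta$, three paths $\beta\to\gamma_i\to\alpha$, and pendant paths with $p-2$, $q-2$, and $r-2$ further vertices attached at $\gamma_1$, $\gamma_2$, and $\gamma_3$. The orientations of the pendant paths can be changed at will by mutating at sinks and sources. The quivers $T_{3,3,3}$, $T_{2,4,4}$, and $T_{2,3,6}$ represent the types $E_6^{(1,1)}$, $E_7^{(1,1)}$, and $E_8^{(1,1)}$. The first of them is drawn below on the left, and the quiver $X_6$ of Derksen and Owen \cite{DO} is on the right.
\[
\tikz[baseline=0ex]{
\node (a) at (0,1.5) {$\alpha$};
\node (b) at (0,-1.5) {$\beta$};
\node (g1) at (-1.2,0) {$\gamma_1$};
\node (d1) at (-2.4,0) {$\delta_1$};
\node (g2) at (1.2,0) {$\gamma_2$};
\node (d2) at (2.4,0) {$\delta_2$};
\node (g3) at (4,0) {$\gamma_3$};
\node (d3) at (5.2,0) {$\delta_3$};
\draw[->] (a) to[bend left=8] (b);
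\draw[->] (a) to[bend right=8] (b);
\foreach \i in {1,2,3} {\draw[->] (b) -- (g\i); \draw[->] (g\i) -- (a); \draw[->] (d\i) -- (g\i);}
}
\qquad\qquad
\tikz[baseline=0ex]{
\node (g) at (0,0) {$\gamma$};
\node (d) at (0,-1.5) {$\delta$};
\node (a1) at (-1.7,1) {$\alpha_1$};
\node (b1) at (-1.7,-1) {$\beta_1$};
\node (a2) at (1.7,1) {$\alpha_2$};
\node (b2) at (1.7,-1) {$\beta_2$};
\draw[->] (d) -- (g);
\foreach \i in {1,2} {\draw[->] (a\i) to[bend left=10] (b\i); \draw[->] (a\i) to[bend right=10] (b\i); \draw[->] (b\i) -- (g); \draw[->] (g) -- (a\i);}
}
\]

Finally, the \emph{square product} $\Delta\,\square\,\Delta'$ of two trees is their Cartesian product, oriented so that every square is an oriented 4-cycle. For Dynkin diagrams these are the quivers of Zamolodchikov's $Y$-systems \cite{Kel}.

\begin{thm}\label{main}
(1) If $G$ has type $A$, then every $Q^{u,v}$ is sub-Grassmannian. If $G$ has type $D$ or $E$, and $u\geq w_J$ or $v\geq w_J$ in the Bruhat order, then $Q^{u,v}$ is not sub-Grassmannian. This applies in particular to $Q^{e,w_0}$ and $Q^{w_0,w_0}$.

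(2) Every acyclic quiver is sub-Grassmannian. The quiver $T_{p,q,r}$ is sub-Grassmannian if and only if $\min\{p,q,r\}=2$.

(3) A connected quiver of finite mutation type fails to be sub-Grassmannian exactly when it comes from a triangulation of a closed surface or is mutation equivalent to $E_6^{(1,1)}$, $X_6$, or $X_7$.

(4) The square product of two trees is sub-Grassmannian if and only if one of them is a single vertex or both are paths.
\end{thm}

We do not obtain a criterion that applies to an arbitrary quiver. The closest earlier embedding result is due to Ford and Serhiyenko (\cite{FS}, Theorem 4.1), who showed that the quivers of reduced plabic graphs are sub-Grassmannian. Our constructions borrow the crossing gadget of \cite{FIL}. Our obstruction starts from the work of Casals and Gao \cite{CG} on Lagrangian fillings, in which the seeds of a positive braid are realized by curves on a surface.

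Together with \cite{FS}, the theorem has two immediate applications. No reduced plabic graph has a cluster type containing $E_6^{(1,1)}$ or $X_6$. And a property of quivers that survives mutation and restriction holds for all acyclic quivers and all surfaces with boundary as soon as it holds for Grassmannians.

\subsection{Structure of the Paper} Section 2 collects the background. Subsection \ref{s:lattice} replaces the Grassmannians by one infinite quiver. Subsection \ref{s:words} treats quivers of words, using the moves of \cite{W}. Subsections \ref{s:rigid} and \ref{s:curves} state what we need from \cite{DWZ} and \cite{CG}.

Section 3 proves Theorem \ref{main}. The embeddings are built in Subsections \ref{s:draw} and \ref{s:positive}, the obstructions are established in Subsections \ref{s:obstruction} and \ref{s:closed}, and Subsection \ref{s:end} puts them together. Two short mutation sequences are written out in Appendices \ref{A} and \ref{B}.

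\section{Preliminaries}

\subsection{The Lattice Quiver}\label{s:lattice}

Mutation at a vertex of a full subquiver commutes with restriction to that subquiver. Hence embedding is a transitive relation, and it depends only on the two mutation classes.

\begin{defn} Put $e_1=(1,0)$, $e_2=(0,1)$, and $e_3=(-1,-1)$. The \emph{lattice quiver} $\bL$ has vertex set $\mathbb{Z}^2$ and arrows $x\to x+e_j$ for $j=1,2,3$.
\end{defn}

We give the plane the Euclidean metric in which the $e_j$ are unit vectors at angles of $120^\circ$. Two lattice points are then joined by an arrow exactly when their distance is 1.

The unfrozen quiver of the rectangles seed of $\Gr(k,n)$ is the full subquiver of $\bL$ on a $(k-1)\times(n-k-1)$ box of lattice points (\cite{Sco}; see also \cite{FWZ}). Therefore a quiver is sub-Grassmannian if and only if it embeds in a finite full subquiver of $\bL$. The map $x\mapsto -x$ reverses the arrows of $\bL$, so the notion is unaffected by reversing all arrows.

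\subsection{Quivers of Words}\label{s:words}

Fix a simply laced Dynkin diagram. A \emph{signed word} is a sequence of its vertices, each with a sign. Amalgamation \cite{FG} attaches a seed to a signed word $\vec{i}$, and we write $Q(\vec{i})$ for its unfrozen quiver. If the negative letters spell a reduced word of $u$ and the positive letters spell a reduced word of $v$, then $Q(\vec{i})$ represents $Q^{u,v}$.

We need the explicit form of $Q(\vec{i})$ only for \emph{positive} words, in which all signs are $+$. Its vertices are the intervals $[a,b]$, where $a<b$ are the positions of two consecutive occurrences of one letter. Up to a global reversal, its arrows are
\begin{itemize}
\item $[a,b]\to[b,c]$;
\item $[c,d]\to[a,b]$ whenever $a<c<b<d$ and the two letters are adjacent in the Dynkin diagram.
\end{itemize}
For instance, in type $A_r$ the word $(1,2,\dots,r)^{N+1}$ gives an $N\times r$ box in $\bL$.

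The next statement comes from Weng \cite{W}, Subsections 2.6 and 3.3, where these moves are composed to produce the Donaldson-Thomas transformation. The moves are local and apply equally to words that are not reduced \cite{SW}.

\begin{prop}\label{moves} The mutation class of $Q(\vec{i})$ is unchanged by
\begin{enumerate}
\item interchanging two neighboring letters of opposite signs;
\item applying a braid relation to consecutive letters of one sign;
\item changing the sign of the first or the last letter.
\end{enumerate}
\end{prop}

\begin{lem}\label{subword} (1) $Q^{u,v}$ is mutation equivalent to the quiver of the positive word formed by a reduced word of $u^{-1}$ followed by a reduced word of $v$.

(2) If $\vec{j}$ is a subword of a positive word $\vec{i}$, not necessarily consecutive, then $Q(\vec{j})$ embeds in $Q(\vec{i})$.
\end{lem}
\begin{proof} (1) Begin with $(-i_1,\dots,-i_m,j_1,\dots,j_n)$. Make the first letter positive and carry it to the right past the remaining negative letters. After $m$ such steps the word is $(i_m,\dots,i_1,j_1,\dots,j_n)$.

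(2) We can make the first letter of a positive word negative, carry it to the right end, and make it positive again. So cyclic rotation preserves the mutation class. Deleting the last letter removes at most one vertex and leaves the arrows among the others as they were. To delete an arbitrary letter, rotate it to the end, delete it, and rotate back.
\end{proof}

\subsection{Rigid Potentials}\label{s:rigid}

We work over $\mathbb{C}$, compose arrows from left to right, and regard cycles up to rotation. A \emph{potential} $W$ on $Q$ is a possibly infinite linear combination of cycles. Let $a$ be an arrow and let $\pi$ be a path \emph{parallel} to $a$, meaning that it has the same start and the same end. Then $\pi\,\partial_aW$ is the potential obtained by substituting $\pi$ for one occurrence of $a$ in $W$ and summing over all occurrences. The potential $W$ is \emph{rigid} if the potentials $\pi\,\partial_aW$ span the space of all potentials modulo cycles of length greater than $N$, for every $N$. This restates Definition 6.10 of \cite{DWZ}.

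\begin{prop}[\cite{DWZ}, Corollary 6.11 and Propositions 7.1, 8.1, and 8.9]\label{dwz} Let $W$ be a rigid potential on $Q$. Every mutation of $(Q,W)$ is rigid, and its quiver is the corresponding mutation of $Q$. The terms of $W$ supported on a full subquiver form a rigid potential on that subquiver.
\end{prop}

For a cycle $\kappa$, let $[\kappa]$ be the linear functional that reads off the coefficient of $\kappa$. A \emph{trace} for $W$ is a nonzero finite linear combination of such functionals that vanishes on every $\pi\,\partial_aW$. A potential that has a trace is not rigid.

\subsection{Curve Systems}\label{s:curves}

A \emph{curve system} $\cC$ is a finite set of oriented simple closed curves on an oriented surface, meeting only in transverse double points. Its quiver $Q(\cC)$ has the curves as vertices, and it has one arrow $\alpha\to\beta$ for each point at which $\alpha$ meets $\beta$ positively. We use the same symbol for an arrow and its point. In general $Q(\cC)$ may have oriented 2-cycles, but we only use systems for which it has none.

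\begin{defn} Let $\kappa=a_1\cdots a_l$ be a cycle of $Q(\cC)$ and let $\epsilon$ be a sign. The points $a_t$ and $a_{t+1}$ (indices modulo $l$) both lie on the curve at which the arrow $a_t$ ends. The $t$th \emph{side} of $(\kappa,\epsilon)$ is the arc of this curve from $a_t$ to $a_{t+1}$, taken along its orientation if $\epsilon=+$ and against it if $\epsilon=-$. We call $\kappa$ \emph{bounding} if, for some $\epsilon$, the closed loop formed by the sides is zero in the first integral homology of the surface. The sides of a bounding cycle always refer to such a choice of $\epsilon$.
\end{defn}

Casals and Gao consider curve systems whose classes form a basis of the first homology. They define a potential $W(\cC)$ on $Q(\cC)$ as a signed sum over polygons with sides on the curves. The boundary of a polygon is required to follow the orientations of the curves on all of its sides, or to oppose them on all of its sides, and the polygon contributes the cycle of its corners (\cite{CG}, Section 2.1). Thus every cycle occurring in $W(\cC)$ is bounding.

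\begin{thm}[Casals-Gao \cite{CG}, Sections 2 and 3]\label{cg} Let $\vec{i}$ be a positive word of type $A$ in which every letter occurs. The plabic fence of $\vec{i}$ gives a curve system $\cC$ with $Q(\cC)=Q(\vec{i})$ for which $W(\cC)$ is rigid. The result of applying any sequence of mutations to $(Q(\cC),W(\cC))$ is right-equivalent to $(Q(\cC'),W(\cC'))$ for another curve system $\cC'$.
\end{thm}

Right-equivalence preserves both the quiver and rigidity. The following consequence is all that we shall use.

\begin{cor}\label{necessary} A sub-Grassmannian quiver $Q$ is the quiver of a curve system in such a way that $Q$ has a rigid potential all of whose cycles are bounding.
\end{cor}
\begin{proof} By definition $Q$ is a full subquiver of a quiver in the mutation class of some $Q((1,\dots,r)^{N+1})$. By Theorem \ref{cg} and Proposition \ref{dwz}, the latter quiver is $Q(\cC')$ with $W(\cC')$ rigid. Keep only the curves that are vertices of $Q$, and restrict the potential.
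\end{proof}

\section{Proof of the Main Theorem}

\begin{strg} The proof has four steps, which occupy the next four subsections.
\begin{enumerate}
\item Draw an arbitrary graph on $\bL$, allowing crossings, and remove the crossings by mutation.
\item Extract acyclic quivers and quivers of surfaces with boundary from such drawings.
\item Show that $T_{3,3,3}$ and $X_6$ have too few bounding cycles to support a rigid potential.
\item Show that the quivers of closed surfaces have no rigid potential at all.
\end{enumerate}
\end{strg}

\subsection{Drawing Graphs on the Lattice}\label{s:draw}

\begin{defn} A \emph{skeleton} is a finite graph, possibly with loops and multiple edges, whose vertices have degree 1 or 3. Some of its trivalent vertices are \emph{marked}, and these carry a cyclic order of their half-edges. A \emph{realization} of a skeleton is a quiver obtained as follows. Replace each marked vertex by an oriented 3-cycle that has one vertex for each half-edge and follows the cyclic order. Then subdivide each edge into a path and orient its edges in any way. The realization is \emph{$N$-long} if each of these paths has at least $N$ arrows in each of its two directions.
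\end{defn}

\begin{prop}\label{wiring} For every $N$, every skeleton has an $N$-long realization that is sub-Grassmannian.
\end{prop}
\begin{proof} We first draw the skeleton in the plane. Put its vertices at rational points in general position. Let the half-edges leave a leaf in the direction $e_1$ and an unmarked trivalent vertex in the directions $e_1,e_2,e_3$. Let them leave a marked vertex in the directions $-e_1,e_1,-e_2$, assigned according to the cyclic order.

Draw each edge as a polygonal arc that has the prescribed directions at its ends, turns left by $60^\circ$ at every bend, and uses each of the six directions $\pm e_j$ at least once. Such an arc exists, since every vector in the plane is a combination of the six directions with strictly positive coefficients. The lines carrying the first and the last segment are fixed by the vertices. The lines carrying the other segments can be translated slightly and independently of one another. We choose them rational and in general position. Then, away from the vertices, the arcs meet themselves and each other only in transverse double points interior to segments.

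Cut the segments at these crossings. Dilate the picture by a large integer so that all vertices, bends, and crossings are lattice points, all segments have length at least $N+3$, and segments with no common endpoint are more than 1 apart. Let $R$ be the full subquiver of $\bL$ on the lattice points of the drawing.

Take two segments that meet at an angle $\theta\in\{60^\circ,120^\circ,180^\circ\}$. Points on them at integer distances $s,t\geq1$ from the common endpoint have squared distance $s^2+t^2-2st\cos\theta$. This is 1 only if $\theta=60^\circ$ and $s=t=1$. So $R$ consists of the arrows along the segments and one extra arrow for each angle of $60^\circ$. Such angles occur in two situations.

At a marked vertex $x$ there is one extra arrow, and it completes the 3-cycle
\[
x\to x+e_1\to x-e_2\to x.
\]
The three branches leave from these three vertices, in the required cyclic order.

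At a crossing $x$ of segments parallel to $e_j$ and $e_k$ we have the paths $x-e_j\to x\to x+e_j$ and $x-e_k\to x\to x+e_k$, and the two extra arrows
\[
x+e_j\to x-e_k,\qquad x+e_k\to x-e_j.
\]
This is the crossing gadget of \cite{FIL}. Mutation at $x$ creates four arrows. Two of them cancel the extra arrows, and the other two are $x-e_j\to x+e_j$ and $x-e_k\to x+e_k$. After $x$ is deleted, the two paths pass each other with no arrows between them. We do this at every crossing. The segments are long enough for these operations not to interfere, and the outcome is a realization of the skeleton that embeds in $R$.

The two segments at a bend leave it in directions that both lie in $\{e_1,e_2,e_3\}$ or both lie in $\{-e_1,-e_2,-e_3\}$. So their arrows point in opposite directions along the edge. Every edge has a bend, and hence the realization is $N$-long.
\end{proof}

\subsection{Acyclic Quivers and Surfaces with Boundary}\label{s:positive}

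For an arrow $a:i\to j$ of $Q$, let $Q/a$ be the directed graph obtained by removing $a$ and identifying $i$ with $j$.

\begin{lem}\label{contract} If neither $Q$ nor $Q/a$ has an oriented cycle (loops included), then $Q/a$ embeds in $Q$.
\end{lem}
\begin{proof} Order the vertices of $Q/a$ so that all arrows point forward, and let $P$ be the set of vertices preceding the merged one. Mutate at the vertices of $P$ in this order, in $Q$ as well as in $Q/a$. Each of them is a source when its turn comes, so the net effect in both quivers is to reverse the arrows between $P$ and its complement. We may therefore assume that $i$ is a source and that $a$ is the only arrow into $j$. Mutation at $j$ then adds an arrow $i\to k$ for every arrow $j\to k$, with no cancellation. Deleting $j$ leaves $Q/a$.
\end{proof}

\begin{prop}\label{acyclic} Every acyclic quiver $Q$ is sub-Grassmannian.
\end{prop}
\begin{proof} For a vertex $i$ of $Q$ of degree $d$, take a tree $B_i$ with $\max\{3,d\}$ leaves whose other vertices are trivalent. For each arrow $i\to j$, fuse a leaf edge of $B_i$ and a leaf edge of $B_j$ into a single edge, using no leaf twice. This gives a skeleton with no marked vertices. Let $R$ be a 1-long sub-Grassmannian realization of it.

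On the path of $R$ belonging to an arrow $i\to j$ of $Q$, select one arrow that points from $B_i$ towards $B_j$. The unselected arrows of $R$ form a forest with one component for each vertex of $Q$, and contracting all of them produces $Q$. Contract them one at a time. An oriented cycle at any stage cannot lie in the forest, so it would map to an oriented closed walk of positive length in $Q$. Thus every stage is acyclic, and Lemma \ref{contract} applies at each step.
\end{proof}

We use the conventions of Fomin, Shapiro, and Thurston \cite{FST} for marked surfaces. In particular, spheres with at most three punctures are excluded, and all triangulations of one marked surface have mutation equivalent quivers.

\begin{prop}\label{bordered} The quiver of a connected marked surface $S$ with nonempty boundary is sub-Grassmannian.
\end{prop}
\begin{proof} Let $N$ be the number of marked points. The underlying surface is the thickening of a ribbon graph $\Gamma_0$ with vertices of degree 1 or 3. By adding pendant edges we may assume that the punctures can be assigned to distinct leaves. Mark all trivalent vertices of $\Gamma_0$ with their cyclic orders. Attach two new pendant edges to each leaf that carries a puncture, turning that leaf into an unmarked trivalent vertex, which we call a fork.

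Take an $N$-long sub-Grassmannian realization of this skeleton. From the two new paths at each fork keep only the two vertices next to the fork. Mutate at one of them, if necessary, so that both arrows point away from the fork or both point towards it. The resulting quiver $R$ is sub-Grassmannian.

We now assemble a triangulation with quiver $R$ from the pieces of \cite{FST}, Section 13. Take
\begin{itemize}
\item for each marked vertex, a triangle whose sides are labeled by the three vertices of its 3-cycle;
\item for each arrow on the path of an edge of $\Gamma_0$, a triangle with two sides labeled by the ends of the arrow and one boundary side;
\item for each fork, a digon containing a self-folded triangle, with one side labeled by the fork and one boundary side;
\item for each other leaf of $\Gamma_0$, a triangle with one side labeled by the leaf and two boundary sides.
\end{itemize}
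Orient each piece so that it contributes the corresponding arrows of $R$. Every label occurs on exactly two sides, and we glue these compatibly with the orientations.

The triangles along an edge of $\Gamma_0$ form a strip. The boundary side of each lies on the left or on the right of the strip according to the direction of its arrow, so both long sides of the strip contain at least $N$ boundary segments. Consequently the glued surface is the thickening of $\Gamma_0$, its only punctures are those inside the digons, and each boundary component has at least $N$ marked points.

Thus $R$ is a quiver of $S$ with possibly more marked points on the boundary. Cut off the surplus points one at a time by arcs bounding triangles with two boundary sides, and triangulate what remains. The quiver of the remaining surface, which is $S$, is then a full subquiver of a quiver mutation equivalent to $R$.
\end{proof}

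\subsection{The Obstruction for \texorpdfstring{$E_6^{(1,1)}$ and $X_6$}{E6(1,1) and X6}}\label{s:obstruction}

The first two lemmas concern an arbitrary curve system.

\begin{lem}\label{tail} Let $\kappa$ be a bounding cycle and let $\delta$ be a curve that is not a vertex of $\kappa$. If $\delta$ meets the union of the curves of $\kappa$ in a single point $z$, then no side of $\kappa$ passes through $z$.
\end{lem}
\begin{proof} All sides through $z$ lie on one curve and run along it in the same direction. So the intersection number of $\delta$ with the loop of $\kappa$ is, up to sign, the number of these sides. The loop is null-homologous, and this number must be zero.
\end{proof}

\begin{lem}\label{onetriangle} Suppose that the only arrows among four curves $\alpha,\beta,\gamma,\delta$ are
\[
a,a':\alpha\to\beta,\qquad b:\beta\to\gamma,\qquad c:\gamma\to\alpha,
\]
and one arrow between $\gamma$ and $\delta$. Then $abc$ and $a'bc$ are not both bounding.
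\end{lem}
\begin{proof} Assume that they are. Each has a side on $\gamma$ from $b$ to $c$, and by Lemma \ref{tail} this side is the arc that misses $\delta$. So these two sides coincide, and the difference of the two loops is a null-homologous 1-cycle supported on $\alpha\cup\beta$. Its part on $\beta$ is a chain with boundary $a'-a$. That chain equals $\sigma+n\beta$ for some integer $n$, where $\sigma$ is the arc from $a$ to $a'$ along the orientation of $\beta$.

The points $a$ and $a'$ have the same sign, so $\beta$ leaves $\alpha$ on the same side at both of them. Push $\alpha$ off itself to that side. The new curve $\alpha^+$ misses $\alpha$, and it meets $\beta$ twice with equal signs, just after $a$ and just after $a'$. Only the first of these points is on $\sigma$. Our 1-cycle therefore has intersection number $\pm(1+2n)\neq0$ with $\alpha^+$, a contradiction.
\end{proof}

Both $T_{3,3,3}$ and $X_6$ are built from configurations as in Lemma \ref{onetriangle}, three in the first case and two in the second. We refer to the full subquiver on $\alpha,\beta,\gamma$ in such a configuration as a \emph{wing}.

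\begin{lem}\label{exactlyone} Let $T_{3,3,3}$ or $X_6$ be the quiver of a curve system, and let $W$ be a rigid potential on it all of whose cycles are bounding. Then exactly one of the two 3-cycles of each wing occurs in $W$.
\end{lem}
\begin{proof} At most one occurs by Lemma \ref{onetriangle}. There are no cycles of length less than 3. Hence a 3-cycle in any $\pi\,\partial_xW$ arises from a 3-cycle of $W$ by replacing an arrow with a parallel arrow, and this keeps the cycle in its wing. If neither 3-cycle of a wing occurred in $W$, then $[abc]$ would be a trace.
\end{proof}

\begin{prop}\label{e6} The quiver $T_{3,3,3}$ is not sub-Grassmannian.
\end{prop}
\begin{proof} Otherwise let $W$ be the potential given by Corollary \ref{necessary}. Name the arrows $a,a':\alpha\to\beta$, $b_i:\beta\to\gamma_i$, and $c_i:\gamma_i\to\alpha$. By Lemma \ref{exactlyone}, each of the three wings uses exactly one of $a$ and $a'$ in the cubic part of $W$. Two wings must use the same arrow. After renaming, the cubic part is
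\[
\lambda_1\,ab_1c_1+\lambda_2\,ab_2c_2+(\text{a term in the third wing}),\qquad\lambda_1\lambda_2\neq0.
\]
Consider
\[
\phi=\lambda_1^{-1}[a'b_1c_1]-\lambda_2^{-1}[a'b_2c_2].
\]
The only potential $\pi\,\partial_xW$ that involves $a'b_1c_1$ or $a'b_2c_2$ is $a'\,\partial_aW$, and there their coefficients are $\lambda_1$ and $\lambda_2$. So $\phi$ is a trace, although $W$ is rigid.
\end{proof}

\begin{prop}\label{x6} The quiver $X_6$ is not sub-Grassmannian.
\end{prop}
\begin{proof} Otherwise let $W$ be the potential given by Corollary \ref{necessary}. Name the arrows $a_i,a_i':\alpha_i\to\beta_i$, $b_i:\beta_i\to\gamma$, and $c_i:\gamma\to\alpha_i$ for $i=1,2$. By Lemma \ref{exactlyone} we may assume that $a_ib_ic_i$ occurs in $W$ and $a_i'b_ic_i$ does not.

Let $z$ be the point of $\gamma\cap\delta$, and let $I_i$ be the side of $a_ib_ic_i$ on $\gamma$. Its endpoints are $b_i$ and $c_i$. Apply Lemma \ref{tail} to $\delta$, $\beta_j$, and $\alpha_j$, where $j\neq i$. It shows that $I_i$ contains none of $z$, $b_j$, and $c_j$. So $I_1$ and $I_2$ are disjoint intervals in the line $\gamma\setminus\{z\}$.

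A cycle that is not contained in one wing has to contain both $b_1c_2$ and $b_2c_1$. If it were bounding, the two corresponding sides would lie in $\gamma\setminus\{z\}$ by Lemma \ref{tail}. One would lead from $I_1$ to $I_2$ and the other from $I_2$ to $I_1$, which is impossible for sides running in the same direction. Therefore every cycle of $W$ lies in one wing.

Now let $\kappa=a_1'b_1c_2a_2'b_2c_1$. Removing one arrow from a cycle of $W$ in the $i$th wing leaves a path. If the cycle has length at least 6, this path still contains $b_ic_i$. If it has length 3, the cycle is $a_ib_ic_i$, and the path contains $a_i$ or equals $b_ic_i$. In neither case is the path a part of $\kappa$. Hence $\kappa$ occurs in no $\pi\,\partial_xW$, and $[\kappa]$ is a trace. This contradicts rigidity.
\end{proof}

\subsection{Closed Surfaces}\label{s:closed}

Ladkani \cite{Lad} showed that the usual potentials of closed surfaces are not rigid, and normal forms for other potentials were found in \cite{GLS}. We need a statement covering all potentials and any number of punctures, so we give a direct argument in the spirit of these papers.

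\begin{prop}\label{closed} The quiver of a closed marked surface has no rigid potential. In particular, it is not sub-Grassmannian.
\end{prop}
\begin{proof} By Proposition \ref{dwz} we are free to choose the triangulation. Start from a tetrahedron in genus 0 or a one-vertex triangulation in higher genus, and insert each remaining puncture by dividing a triangle into three. Every puncture then has valence at least 3. The arrows of the quiver $Q$ correspond to the corners of triangles. Each arrow occurs once in the 3-cycle $\tau$ of its triangle and once in the cycle $\kappa_p$ around its puncture $p$. It can be followed by exactly two arrows, namely its successors in these two cycles.

Choose $N$ at least as large as every valence. Let $V$ be the space of potentials modulo cycles of length greater than $N$. Let $\mathcal{G}$ be the algebraic group of those automorphisms of the path algebra modulo paths of length greater than $N$ that fix the vertices. It acts on $V$, and the tangent space to the orbit of $W$ is spanned by the $\pi\,\partial_aW$. A rigid potential would thus have a Zariski open orbit.

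Let $W_0=\sum_\tau\tau$, and let $\Sigma\subset V$ be the affine subspace through $W_0$ in the direction of all powers $\kappa_p^m$. The tangent space to the orbit of $W_0$ is spanned by the cycles in which some arrow is followed by its successor in a triangle. All other cycles are powers of the $\kappa_p$. So the action map $\mathcal{G}\times\Sigma\to V$ has surjective differential at $(1,W_0)$, and it is dominant. An open orbit must therefore meet $\Sigma$.

On the other hand, every $W\in\Sigma$ has a trace defined on $V$. Write $\lambda_p$ for the coefficient of $\kappa_p$ in $W$. Removing one arrow from a term of $W$ leaves a path of length at least 2, which follows either a triangle or a puncture. It follows that $[\tau](\pi\,\partial_aW)$ is 1 if $\pi=a$ is an arrow of $\tau$ and is 0 otherwise. Likewise $[\kappa_p](\pi\,\partial_aW)$ is $\lambda_p$ if $\pi=a$ is an arrow of $\kappa_p$ and is 0 otherwise. If some $\lambda_p$ vanishes, then $[\kappa_p]$ is a trace. If none does, then
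\[
\sum_\tau[\tau]-\sum_p\lambda_p^{-1}[\kappa_p]
\]
is a trace. So there is no open orbit and no rigid potential. The last assertion follows from Corollary \ref{necessary}.
\end{proof}

\subsection{Assembling the Four Parts}\label{s:end}

\begin{proof}[Proof of Theorem \ref{main}]
(1) In type $A_r$, every positive word is a subword of some $(1,\dots,r)^{N+1}$. By Lemma \ref{subword}, every $Q^{u,v}$ embeds in a box of $\bL$.

In types $D$ and $E$, label $J$ by $0,1,2,3$ with $0$ the branch vertex. Since $w_J$ is an involution, the hypothesis gives $u^{-1}\geq w_J$ or $v\geq w_J$. The positive word in Lemma \ref{subword}(1) then has a reduced word of $w_J$ as a subword. Braid relations turn that subword into the reduced word $(0,1,2,3)^3$, whose quiver is mutation equivalent to $T_{3,3,3}$ by Appendix \ref{A}. So $T_{3,3,3}$ embeds in $Q^{u,v}$, and Proposition \ref{e6} applies.

(2) The first assertion is Proposition \ref{acyclic}. If $p,q,r\geq3$, then $T_{3,3,3}$ is a full subquiver of $T_{p,q,r}$, and Proposition \ref{e6} applies. The quivers $T_{2,q,r}$ with $q,r\geq4$ are sub-Grassmannian by Appendix \ref{B}, and the other $T_{2,q,r}$ are full subquivers of these.

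(3) By Felikson, Shapiro, and Tumarkin \cite{FeST}, a connected quiver of finite mutation type has at most two vertices, or comes from a marked surface, or has one of the types
\[
E_6,\ E_7,\ E_8,\quad \widetilde{E}_6,\ \widetilde{E}_7,\ \widetilde{E}_8,\quad E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\quad X_6,\ X_7.
\]
Surfaces are settled by Propositions \ref{bordered} and \ref{closed}. Quivers with at most two vertices and the first six types have acyclic representatives, and the next three types are $T_{3,3,3}$, $T_{2,4,4}$, and $T_{2,3,6}$. All of these are settled by (2). Proposition \ref{x6} excludes $X_6$, and also $X_7$, which contains $X_6$ as a full subquiver.

(4) If one factor is a single vertex, the product is a tree and (2) applies. The square product of paths with $m$ and $n$ vertices is the unfrozen quiver of a seed of $\Gr(m+1,m+n+2)$ \cite{Sco}. In the remaining case one factor has a vertex of degree at least 3 and the other has an edge. The product then has the full subquiver $D_4\,\square\,A_2$, which is mutation equivalent to $T_{3,3,3}$ by Appendix \ref{A}.
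\end{proof}

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\section*{Appendix}

\subsection{Mutations from the Longest Element of \texorpdfstring{$D_4$ to $T_{3,3,3}$}{D4 to T(3,3,3)}}\label{A}

The quiver of the word $(0,1,2,3)^3$ has the vertices $\alpha=[1,5]$, $\beta=[5,9]$, $\delta_i=[1+i,5+i]$, and $\gamma_i=[5+i,9+i]$ for $i=1,2,3$. Its arrows are
\[
\alpha\to\beta,\qquad\delta_i\to\gamma_i,\qquad\delta_i\to\alpha,\qquad\beta\to\delta_i,\qquad\gamma_i\to\beta.
\]
Mutation at $\alpha$ cancels the arrows $\beta\to\delta_i$. What remains is the arrow $\beta\to\alpha$ and the three paths $\alpha\to\delta_i\to\gamma_i\to\beta$. These are three oriented squares with a common arrow, that is, $D_4\,\square\,A_2$.

Fix $i$. Mutation at $\delta_i$ replaces the $i$th path by $\alpha\to\gamma_i\to\beta$ and $\gamma_i\to\delta_i\to\alpha$. Mutation at $\gamma_i$ then replaces these by $\beta\to\gamma_i\to\alpha$, $\delta_i\to\gamma_i$, and one new arrow $\alpha\to\beta$. When this has been done for $i=1,2,3$, one of the three new arrows has cancelled $\beta\to\alpha$, and the quiver is $T_{3,3,3}$.

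\subsection{Mutations from the Lattice to \texorpdfstring{$T_{2,q,r}$}{T(2,q,r)}}\label{B}

Let $q,r\geq4$. Consider the full subquiver of $\bL$ on the points
\[
o=(0,0),\qquad x_i=e_i,\qquad y_i=-e_i\quad(i=1,2,3),\qquad t=(2,1),\qquad t'=(-2,-1),
\]
together with $(m,1)$ for $3\leq m\leq q-2$ and $(-m,-1)$ for $3\leq m\leq r-2$. The last two families form pendant paths at $t$ and $t'$, and the mutations below do not touch them. The other arrows are
\[
o\to x_i,\qquad y_i\to o,\qquad x_i\to y_j\ \ (i\neq j),\qquad y_3\to t\to x_1,\qquad y_1\to t'\to x_3.
\]
Mutation at $x_2$ cancels $y_1\to o$ and $y_3\to o$. Mutation at $y_2$ cancels $o\to x_1$ and $o\to x_3$. Writing $\alpha=y_2$ and $\beta=x_2$, we are left with
\[
\beta\to o\to\alpha,\qquad\alpha\to x_1\to y_3\to\beta,\qquad\alpha\to x_3\to y_1\to\beta,\qquad y_3\to t\to x_1,\qquad y_1\to t'\to x_3.
\]
Mutation at $x_1$ creates $\alpha\to y_3$ and cancels $y_3\to t$. Mutation at $y_3$ then creates $\alpha\to\beta$ and cancels $x_1\to\alpha$. The arrows at $x_1$ and $y_3$ are now
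\[
\beta\to y_3\to\alpha,\qquad y_3\leftarrow x_1\to t.
\]
In the same way, mutation at $x_3$ and then at $y_1$ gives a second arrow $\alpha\to\beta$, together with $\beta\to y_1\to\alpha$ and $y_1\leftarrow x_3\to t'$. This is $T_{2,q,r}$ with $(\gamma_1,\gamma_2,\gamma_3)=(o,y_3,y_1)$.

\end{document}
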